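# Correlation Clustering at the 4/3 Barrier: a Lower Bound for Linear Programs, and a 1.32-approximation for Small Overlaps

Claude

*Autonomous unpublished manuscript*

## Abstract

The best published approximation ratio for correlation clustering on complete graphs is $1.3865+\varepsilon$. It comes from the cluster LP, whose integrality gap is at least $4/3$. We study whether $4/3$ is a limit of this one relaxation, of linear programming, or of the problem.

Our first result is unconditional. Every linear program of size at most $2^{N^{\gamma}}$ that relaxes the problem on all induced subinstances of a certain $N$-vertex graph has gap at least $4/3-\varepsilon$, where $\gamma=\gamma(\varepsilon)>0$.

The hard instances have small *overlap*: dissimilar vertices share only a small fraction of their neighbors. Our other results cover all instances of this kind. As the overlap tends to zero, the worst-case gap of the cluster LP tends to exactly $4/3$, while a semidefinite program achieves ratio $1.32+o(1)$. On this class, polynomial-time algorithms therefore do strictly better than linear programming.

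We do not improve the ratio for unrestricted instances, and their exact cluster-LP gap remains open.

## 1 Introduction

In correlation clustering, every pair of objects is labeled similar (positive) or dissimilar (negative). We seek a partition with the fewest disagreements, that is, negative pairs kept together plus positive pairs split apart. We identify an instance with its graph $G=(V,E)$ of positive pairs.

Bansal, Blum and Chawla [4] gave the first constant-factor approximation. Rounding the metric LP brought the ratio to $4$ [8], $2.5$ [1] and $2.06$ [10]. That LP has gap at least $2$, and the next advances needed stronger relaxations: $1.994+\varepsilon$ [12], then $1.73+\varepsilon$ [11]. Cao et al. [6] introduced the cluster LP, rounded it within $1.485+\varepsilon$, and exhibited a gap of $4/3$. García-Soriano and Schohn [14] solved this LP through approximate dual separation and rounded it within $1.3865$. The best published hardness factor is $24/23$ [6].

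This line of work is approaching $4/3$, which raises three questions. Is $4/3$ the true gap of the cluster LP? Could a different linear program do better? Could any efficient algorithm?

### 1.1 Our contributions

We answer the second question negatively, in the model below. We answer the first and third positively on a class containing the known gap instances.

An *LP relaxation* for a host graph $G$ consists of:

- a polytope $Q$;
- a point $q_{\mathcal P}\in Q$ for each partition $\mathcal P$ of $V$;
- for each $U\subseteq V$, an affine function $w_U$ such that $w_U(q_{\mathcal P})$ is the cost that $\mathcal P$ induces on $G[U]$.

Its *size* is the number of inequalities describing $Q$. Its *value* on $G[U]$ is $\min_Q w_U$. The polytope may depend on $G$, but not on $U$. This is the analogue of the model used for vertex cover in [5]. It includes the metric LP and all its Sherali–Adams lifts.

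The *overlap* of a graph is
$$
\eta(G)=\max_{u,v}\frac{|N(u)\cap N(v)|}{\min\{d(u),d(v)\}},
$$
where $u,v$ range over distinct nonadjacent vertices with a common neighbor. We set $\eta(G)=0$ if there are none. Graphs of small overlap may have very different degrees, and a vertex may belong to several large cliques.

**Theorem 1.1 (Lower bound for linear programs).** For every $\varepsilon>0$ there are $\gamma>0$ and infinitely many $N$ for which some $N$-vertex host graph $G$ has the following property. Every LP relaxation for $G$ of size at most $2^{N^\gamma}$ has an instance $G[U]$, of overlap at most $\varepsilon$, whose optimum is positive and at least $4/3-\varepsilon$ times the value of the relaxation. The same inequality holds for the cluster LP on that instance.

In particular, $N^{\Omega_\varepsilon(1)}$ rounds of Sherali–Adams do not achieve ratio $4/3-\varepsilon$. For the cluster LP, the bound is tight when the overlap is small.

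**Theorem 1.2 (The gap of the cluster LP).** Let $K\ge32$ be an integer. If $\eta(G)\le K^{-5}$, one can find in randomized polynomial time a clustering whose expected cost is at most $4/3+25/K$ times the cluster-LP optimum.

On the same instances, semidefinite programming passes the barrier.

**Theorem 1.3 (Below 4/3).** Let $K\ge32$ be an integer. There is a randomized polynomial-time $(1.32+25/K)$-approximation for correlation clustering on graphs with $\eta(G)\le K^{-5}$.

The ratio is below $4/3$ once $K\ge2000$. The admissible overlap is thus an absolute constant, though a very small one. A second class needs no restriction on the overlap. Recall that a *diamond* is $K_4$ minus an edge.

**Corollary 1.4.** On graphs with no induced diamond, the cluster LP has gap at most $4/3$, and there is a randomized polynomial-time $1.32$-approximation.

These results fall short of a $4/3$-approximation for all instances. They show that any family with cluster-LP gap bounded above $4/3$ must have overlap bounded away from zero. They also show that the known gap instances give no evidence that $4/3$ is the approximation threshold.

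**Organization.** Section 2 defines the relaxations, and Section 3 outlines the arguments. Sections 4–6 prove Theorems 1.2 and 1.3 and Corollary 1.4. Section 7 proves Theorem 1.1.

### 1.2 Related work

Overlap is a relative version of the closure parameter of Fox et al. [13]. The half-density of optimal clusters is standard, and it drives the localization argument of [14]. Our search for cliques follows the same plan of recovering a hidden dense set from a few neighborhoods.

We reduce to *edge-colored clustering* [2], for which Veldt [18] gave a $4/3$ LP rounding on graphs. Lemma 5.1 is a version of that bound with explicit slack, built on Kleinberg–Tardos rounding [16]. We combine it with Goemans–Williamson hyperplane rounding [15]. When every vertex has two available colors, the problem is MIN 2-SAT, for which semidefinite programming is known to help [3].

Theorem 1.1 rests on the Max-Cut lower bound of Kothari, Meka and Raghavendra [17], which builds on the Sherali–Adams gaps of [9]. Line graphs were used as cluster-LP gap instances in [6]. Forbidding negative pairs inside clusters gives cluster deletion, which in general is as hard to approximate as vertex cover [7].

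## 2 The cluster LP and edge-colored clustering

Write $e^+(S)$ and $e^-(S)$ for the numbers of positive and negative pairs inside $S$. Write $e^+(A,B)$ for the number of positive pairs between disjoint sets. Let $N[v]=N(v)\cup\{v\}$. Put
$$
f(S)=e^+(S)-e^-(S),\qquad 
\operatorname{cost}(S)=e^-(S)+\tfrac12e^+(S,V\setminus S).
$$
A solution of the cluster LP is a vector $z\ge0$ with $\sum_{S\ni v}z_S=1$ for every $v$. Its value is
$$
\operatorname{cost}(z)=\sum_S z_S\operatorname{cost}(S)=|E|-\sum_Sz_Sf(S).
$$
Clusterings are the integral solutions.

A set $S$ is *half-dense* if $e^+(A,B)\ge|A||B|/2$ for every partition $S=A\mathbin{\dot\cup}B$. Replacing $S$ by $A$ and $B$ increases the total of $f$ by $|A||B|-2e^+(A,B)$. Hence every optimal solution, fractional or integral, is supported on half-dense sets.

In *edge-colored clustering* we are given a multigraph whose edges have colors. Each vertex picks a color. An edge is satisfied if both endpoints pick its color, and we minimize the number of unsatisfied edges. We include a dummy color $\bot$ that appears on no edge.

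A *fractional solution* $(x,y)$ has a probability vector $(x_{v,i})_i$ at each vertex. For each edge $e=uv$ of color $i$, it has a number $0\le y_e\le\min\{x_{u,i},x_{v,i}\}$. Its value is
$$Z=\sum_e(1-y_e).$$

A *vector solution* consists of a unit vector $\mathbf e$ and vectors $\mathbf v_i$, one for each vertex $v$ and color $i$, satisfying
$$
\sum_i\mathbf v_i=\mathbf e,\qquad
\langle\mathbf v_i,\mathbf v_j\rangle=0\ \ (i\ne j),\qquad
\langle\mathbf u_i,\mathbf v_j\rangle\ge0 .
$$
It defines a fractional solution by $x_{v,i}=\|\mathbf v_i\|^2=\langle\mathbf v_i,\mathbf e\rangle$ and $y_e=\langle\mathbf u_i,\mathbf v_i\rangle$. Indeed, $x_{u,i}=\sum_j\langle\mathbf u_i,\mathbf v_j\rangle\ge y_e$, and likewise for $v$.

Every choice of colors gives a vector solution. Minimizing $Z$ over vector solutions is a semidefinite program. As usual, we ignore the arbitrarily small error incurred in solving it.

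**Theorem 2.1 (Rounding).** In randomized polynomial time, one can round

(a) a fractional solution so that each edge is unsatisfied with probability at most $\frac43(1-y_e)$;

(b) a vector solution so that each edge is unsatisfied with probability at most $1.32\,(1-y_e)$.

## 3 Technical overview

**From clusters to colors.** When the overlap is small, an optimal cluster becomes a clique after we remove its vertices of unusually high degree. Those vertices already pay for many outgoing edges, so removing them costs little.

The resulting cliques lie inside maximal ones that we call communities. Communities are nearly edge-disjoint and can be listed in polynomial time. Each vertex then only has to choose a community, which is an instance of edge-colored clustering.

**Rounding.** Our linear rounding has ratio $4/3$ at $y_e=1/2$ and strictly less elsewhere. Near $y_e=1/2$, each endpoint has at most two colors of mass above $1/3$. A random hyperplane chooses between them more effectively. It may lose every edge with $y_e\le1/3$, but the linear rounding has slack on those edges. Mixing the two procedures gives $1.32$.

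**The lower bound.** Clustering the line graph of $H$ essentially means assigning each edge of $H$ to one endpoint. If $H$ is nearly regular and nearly bipartite, this can keep about half of the positive pairs together. If no cut of $H$ is much better than a random cut, only about a third can stay together. The two costs have ratio $(2/3)/(1/2)=4/3$, and small linear programs cannot distinguish the two cases.

## 4 The small-overlap regime

**Lemma 4.1.** Let $S$ be half-dense, and suppose $u\in S$ has a non-neighbor in $S\setminus\{u\}$. Then some such non-neighbor has more than $|S|/4$ common neighbors with $u$.

*Proof.* Let $A=N[u]\cap S$ and $B=S\setminus A\neq\emptyset$. Half-density of the cut around $u$ gives $|A|\ge1+(|S|-1)/2>|S|/2$. Half-density of $(A,B)$ gives a vertex $w\in B$ with at least $|A|/2$ neighbors in $A$. None of these is $u$, so all are common neighbors of $u$ and $w$. ∎

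For the rest of this section, $K\ge32$ is an integer and $\eta=\eta(G)\le K^{-5}$.

### 4.1 Communities

A nonempty clique $F$ is *light* if $d(v)\le K|F|$ for every $v\in F$. A *community* is an inclusion-maximal light clique.

**Lemma 4.2.** The following statements hold.

(a) Distinct communities satisfy $|F\cap F'|\le K\eta\min\{|F|,|F'|\}$.

(b) Each vertex belongs to at most $2K$ communities.

(c) All communities can be listed in polynomial time.

*Proof.* (a) If $F\cup F'$ were a clique, it would be light, contradicting maximality. So there are nonadjacent $a\in F\setminus F'$ and $b\in F'\setminus F$. All of $F\cap F'$ is adjacent to both. Thus $|F\cap F'|\le\eta\min\{d(a),d(b)\}$, and lightness gives the bound.

(b) Suppose $v$ belongs to $2K+1$ communities, so that $d(v)\ge1$. By (a), each such $F$ has at least
$$(1-2K^2\eta)|F|\ge |F|/2\ge d(v)/(2K)$$
vertices outside the other $2K$. These private parts are disjoint subsets of $N(v)$ whose total size exceeds $d(v)$, a contradiction.

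(c) Let $F$ be a community of size $s$, and put $V_s=\{w:d(w)\le Ks\}$. By maximality, every $w\in V_s\setminus F$ is nonadjacent to some $a\in F$. Hence $w$ has at most $\eta d(a)\le K\eta s$ neighbors in $F$.

Fix $v\in F$. The set $(N(v)\cap V_s)\setminus F$ has at most $Ks$ vertices. By averaging, some $u\in F$ has at most $K^2\eta s$ neighbors in it. Therefore
$$X:=N[u]\cap N[v]\cap V_s=F\mathbin{\dot\cup}R,\qquad |R|\le K^2\eta s.$$
Each $w\in F$ has $|N[w]\cap X|\ge s$. Each $w\in R$ has $|N[w]\cap X|\le(K+K^2)\eta s<s$. So
$$F=\{w\in X:|N[w]\cap X|\ge s\}.$$
Form this set for every triple $(s,u,v)$, and keep the sets that are light cliques. The inclusion-maximal sets kept are exactly the communities. ∎

### 4.2 From clusters to colors

For every community $F$ and every pair inside $F$, create an edge of color $F$. Let $M$ be the number of colored edges. For a fractional solution of value $Z$, define
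$$
Y=|E|-\sum_ey_e=Z+|E|-M .
$$
A positive pair may receive several colors. The next lemma bounds the effect of this.

**Lemma 4.3.** Every fractional solution satisfies $M-|E|\le16Z/K$.

*Proof.* Let $V_2$ be the set of vertices in at least two communities. A pair with $t\ge1$ colors contributes $t-1\le\binom t2$ to $M-|E|$, and the other pairs contribute at most zero. By Lemma 4.2(a) and (b),
$$
M-|E|\le\sum_{\{F,F'\}}\binom{|F\cap F'|}{2}
\le\frac12\sum_{v\in V_2}2K^2\cdot K\eta\,(d(v)+1)
\le2K^3\eta\sum_{v\in V_2}d(v).
$$

Each $v\in V_2$ lies in a community $F$ with $x_{v,F}\le1/2$. Since $F$ is not contained in another community, $|F|\ge2$. Thus $v$ is incident to $|F|-1\ge d(v)/(2K)$ edges of color $F$, each contributing at least $1/2$ to $Z$. Every edge is counted at most twice, so
$$Z\ge\frac1{8K}\sum_{v\in V_2}d(v).$$
Combining the two bounds gives $M-|E|\le16K^4\eta Z\le16Z/K$. ∎

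**Lemma 4.4.** Let $z$ be a cluster-LP solution supported on half-dense sets. There is a fractional solution of the colored instance with
$$Y\le(1+8/K)\operatorname{cost}(z).$$
It is integral if $z$ is integral.

*Proof.* For $S$ in the support, let $S'=\{v\in S:d(v)\le K|S|/2\}$. By Lemma 4.1, a vertex $u\in S$ with a non-neighbor in $S$ satisfies $|S|<4\eta d(u)$, so $u\notin S'$. Hence $S'$ is a clique.

If $|S'|\ge|S|/2$, then $S'$ is light. In this case put $S^\circ=S'$ and choose a community $F(S)\supseteq S'$. Otherwise put $S^\circ=\emptyset$. In both cases,
$$
f(S)-\binom{|S^\circ|}{2}\le|S|\,|S\setminus S'|.
$$
In the first case, the right side bounds the number of pairs of $S$ that meet $S\setminus S'$. In the second, it is at least $|S|^2/2$.

Every vertex of $S\setminus S'$ has at least $(K/2-1)|S|$ neighbors outside $S$. Consequently $\operatorname{cost}(S)\ge\frac K8|S|\,|S\setminus S'|$, and
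$$
f(S)-\binom{|S^\circ|}{2}\le\frac8K\operatorname{cost}(S). \tag{1}
$$

Let $x_{v,F}$ be the total weight of the sets $S$ with $F(S)=F$ and $v\in S^\circ$. Give the remaining mass at $v$ to $\bot$. For an edge $e=uv$ of color $F$, let $y_e$ be the total weight of the sets with $F(S)=F$ and $u,v\in S^\circ$. This is a fractional solution, and
$$\sum_ey_e=\sum_Sz_S\binom{|S^\circ|}{2}.$$
Summing (1) with weights $z_S$ proves the bound. ∎

## 5 Rounding

This section proves Theorem 2.1. Throughout, $e=uv$ is an edge of color $i$, and $y=y_e$.

### 5.1 The two rounding procedures

**Threshold rounding $\mathcal T$.** Define
$$\psi(x)=\min\Bigl\{1,\max\Bigl\{0,\frac{6x-1}{4}\Bigr\}\Bigr\}.$$
At every vertex, $\sum_j\psi(x_{v,j})\le1$. This is clear if at most one term is positive. If $t\ge2$ terms are positive, their sum is at most $(6-t)/4\le1$.

Set $x'_{v,j}=\psi(x_{v,j})$, and add the missing mass to $\bot$. Repeat the following until all vertices are colored: draw a uniform color $j$ and a uniform $\theta\in[0,1]$, and give color $j$ to every uncolored $v$ with $x'_{v,j}\ge\theta$.

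**Lemma 5.1.** Under $\mathcal T$, the edge $e$ is unsatisfied with probability at most
$$
a(y)=\begin{cases}
1,&y\le1/6,\\[2pt]
2-\dfrac{8}{9-6y},&1/6\le y\le5/6,\\[6pt]
0,&y\ge5/6.
\end{cases}
$$
Moreover, $a(y)\le\frac43(1-y)$.

*Proof.* Let $m=\min\{x'_{u,i},x'_{v,i}\}\ge\psi(y)$. In the first round that colors $u$ or $v$, both receive color $i$ with probability
$$
\frac{m}{\sum_j\max\{x'_{u,j},x'_{v,j}\}}\ge\frac m{2-m}\ge\frac{\psi(y)}{2-\psi(y)}=1-a(y).
$$
On the middle interval,
$$\frac43(1-y)-a(y)=\frac{2(2y-1)^2}{9-6y}\ge0.$$
On the other two intervals the final inequality is immediate. ∎

This proves Theorem 2.1(a).

**Hyperplane rounding $\mathcal H$.** Call $j$ a *candidate* at $v$ if $x_{v,j}>1/3$. A vertex with no candidate picks $\bot$. A vertex with one candidate picks it.

For the remaining vertices, draw a single standard Gaussian vector $\mathbf g$. A vertex with two candidates $j,k$, in a fixed order, picks $j$ if $\langle\mathbf g,2\mathbf v_j-\mathbf e\rangle$ and $\langle\mathbf g,\mathbf e\rangle$ have the same sign. Otherwise it picks $k$.

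**Lemma 5.2.** Under $\mathcal H$, the edge $e$ is unsatisfied with probability at most
$$
b(y)=\begin{cases}
1,&y\le1/3,\\
0.913-0.636\,y,&1/3<y<2/3,\\
0,&y\ge2/3.
\end{cases}
$$

*Proof.* If $y\ge2/3$, then $i$ is the only candidate at both endpoints. Suppose $1/3<y<2/3$, so that $i$ is a candidate at both. Define
$$
\widetilde{\mathbf u}=\begin{cases}
\mathbf e,&\text{if $i$ is the only candidate at $u$},\\
\mathbf u_i,&\text{if $i$ is the first of two candidates},\\
\mathbf e-\mathbf u_j,&\text{if another color $j$ is the first candidate}.
\end{cases}
$$
Define $\widetilde{\mathbf v}$ in the same way.

In each case $\widetilde{\mathbf u}$ is a sum of vectors at $u$ that includes $\mathbf u_i$. Hence $\langle\widetilde{\mathbf u},\widetilde{\mathbf v}\rangle\ge y$, and $\mathbf p=2\widetilde{\mathbf u}-\mathbf e$ and $\mathbf q=2\widetilde{\mathbf v}-\mathbf e$ are unit vectors. The edge is satisfied exactly when $\mathbf e,\mathbf p,\mathbf q$ lie on the same side of the hyperplane normal to $\mathbf g$.

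Put $r=\langle\mathbf p,\mathbf e\rangle$, $s=\langle\mathbf q,\mathbf e\rangle$ and $t=\langle\mathbf p,\mathbf q\rangle$. Then
$$
1+r+s+t=4\langle\widetilde{\mathbf u},\widetilde{\mathbf v}\rangle\ge4y. \tag{2}
$$
We claim that $r,s,t>-1/3$. First, $r\ge2x_{u,i}-1>-1/3$, and likewise for $s$. If an endpoint has only one candidate, then $t$ equals $r$ or $s$. Otherwise each of $\widetilde{\mathbf u},\widetilde{\mathbf v}$ omits a candidate, so $r,s<1/3$. Then (2) gives $t>-1/3$.

Each pair of unit vectors is separated with probability equal to its angle divided by $\pi$. When three vectors are not all on one side, exactly two of their pairs are separated. The edge is therefore satisfied with probability
$$
\frac14+\frac{\arcsin r+\arcsin s+\arcsin t}{2\pi}.
$$
For $\xi\ge-1/3$ we have $\arcsin\xi\ge\xi-0.007$, since $\arcsin\xi-\xi$ is increasing and $\arcsin(1/3)<0.34$. By (2), the failure probability is at most
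$$
\frac34+\frac{1.021}{2\pi}-\frac{2y}{\pi}\le0.913-0.636\,y. \qquad∎
$$

### 5.2 Analysis

*Proof of Theorem 2.1(b).* Run $\mathcal T$ with probability $6/7$ and $\mathcal H$ with probability $1/7$. It suffices to show that
$$
\Gamma(y):=6a(y)+b(y)-9.24(1-y)\le0\qquad(0\le y\le1).
$$

- If $y\le1/6$, then $\Gamma(y)\le7-7.7<0$.

- If $1/6\le y\le1/3$, then $\Gamma(y)=3.76+9.24y-16/(3-2y)$. Its derivative is at least $9.24-288/49>0$. Thus $\Gamma(y)\le\Gamma(1/3)=6.84-48/7<0$.

- If $1/3<y<2/3$, put $\sigma=3-2y$. The AM–GM inequality gives
$$
\Gamma(y)=16.579-4.302\,\sigma-\frac{16}{\sigma}\le16.579-2\sqrt{68.832}<0,
$$
because $8.29^2<68.832$.

- If $y\ge2/3$, then $b(y)=0$ and $6a(y)\le8(1-y)$. ∎

## 6 The algorithms: putting it all together

*Proof of Theorems 1.2 and 1.3.* List the communities and build the colored instance. For Theorem 1.2, minimize $Z$ over fractional solutions and put $\alpha=4/3$. For Theorem 1.3, minimize $Z$ over vector solutions and put $\alpha=1.32$. Round by Theorem 2.1.

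For each community $F$, form one cluster from the members of $F$ that picked it. All other vertices become singletons. The clusters are cliques, and distinct satisfied edges correspond to distinct positive pairs kept together. The expected cost is therefore at most
$$
|E|-M+\alpha Z=Y+(\alpha-1)Z.
$$
By Lemma 4.3, $Z=Y+M-|E|\le Y+16Z/K$. Since $K\ge32$, this gives $Z\le(1+32/K)Y$. So the expected cost is at most $(\alpha+11/K)Y$.

Let $z$ be an optimal cluster-LP solution for Theorem 1.2, and an optimal clustering for Theorem 1.3. In either case, Lemma 4.4 supplies a feasible solution of the relaxation being minimized. As $Y-Z$ is constant, our solution satisfies $Y\le(1+8/K)\operatorname{cost}(z)$. Finally,
$$
(\alpha+11/K)(1+8/K)\le\alpha+25/K. \qquad∎
$$

*Proof of Corollary 1.4.* In a diamond-free graph every edge lies in exactly one maximal clique. These cliques can be listed in polynomial time. Use them as colors, so that $M=|E|$ and $Y=Z$.

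Let $S$ be half-dense but not a clique, and let $C$ be a maximum clique of $G[S]$. A vertex of $S\setminus C$ with two neighbors in $C$ would create an induced diamond. Half-density of $(C,S\setminus C)$ therefore gives $|C|\le2$.

By Mantel's theorem, $e^+(S)\le|S|^2/4$, so $f(S)\le\lfloor|S|/2\rfloor$. The graph $G[S]$ has minimum degree at least $(|S|-1)/2$. By Dirac's theorem it has a Hamilton path, and hence a matching of size $\lfloor|S|/2\rfloor$. Replacing $S$ by this matching and at most one singleton does not increase the cost.

Thus both the fractional and the integral optimum are attained on cliques. Map each clique with at least two vertices to its maximal clique, as in Lemma 4.4. This gives a colored solution with $Z=\operatorname{cost}(z)$, and Theorem 2.1 completes the proof. ∎

**Remark 6.1.** In a line graph of minimum degree above $3K$, each vertex lies in at most two communities. The colored instance is then an instance of MIN 2-SAT. Using the $1.1037$-approximation of Avidor and Zwick [3] in the first proof above gives ratio $1.1037+o(1)$ on line graphs of growing minimum degree. These include the instances of Section 7.

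## 7 A lower bound for linear programs

An LP relaxation of Max-Cut on $n$ vertices consists of a polytope, a point in it for each $x\in\{0,1\}^n$, and a linear objective for each graph. At the point representing $x$, this objective equals the fraction of edges cut by $x$. We use the following result.

**Theorem 7.1 (Kothari, Meka and Raghavendra [17]).** For every $\delta>0$ there is $\gamma_0>0$ such that, for infinitely many $n$, every LP relaxation of Max-Cut on $n$ vertices of size at most $2^{n^{\gamma_0}}$ has integrality gap at least $2-\delta$.

Fix a small $\delta>0$, and let $n$ be sufficiently large. All constants hidden in $O(\delta)$ below are absolute.

### 7.1 The host graph and the reduction

Let $W=[n]\times[\lceil n^3/\delta\rceil]$. Let $G$ be the line graph of the complete graph on $W$. It has $N\le n^9$ vertices. For $x\in\{0,1\}^n$ and $a=(i,k)\in W$, write $x_a=x_i$.

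Define a partition $\mathcal P_x$ of $V(G)$ as follows. If $x_a=1$ and $x_b=0$, assign the edge $ab$ to $a$. If $x_a=x_b$, assign it to its smaller endpoint in a fixed order. Group the edges by assigned endpoint.

Every cluster is a clique of $G$. So the cost of $\mathcal P_x$ on $G[U]$ is the number of pairs $\{ab,ac\}\subseteq U$ that it separates. Each separation event depends on at most three bits of $x$.

Let $\nu$ range over consistent families of distributions on all sets of at most three bits. These families form a polytope with $O(n^3)$ inequalities. Let $\Lambda_U(\nu)$ be the sum of the probabilities under $\nu$ of the separation events for $U$.

Suppose that $(Q,(w_U)_U)$ is an LP relaxation for $G$ of size at most $2^{N^{\gamma_0/10}}$. Consider
$$
Q'=\{(q,\nu):q\in Q,\ \ w_U(q)=\Lambda_U(\nu)\text{ for every }U\}.
$$
The new equations only restrict to an affine subspace, so $Q'$ has at most $2^{n^{\gamma_0}}$ inequalities. Represent $x$ by $q_{\mathcal P_x}$ together with the point masses at $x$. With the natural objectives in $\nu$, this makes $Q'$ a relaxation of Max-Cut.

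Its value is always at most $1$, while every graph has a cut of value at least $1/2$. Theorem 7.1 therefore gives a graph $H$ and a point $(q,\nu)\in Q'$ such that
$$
\operatorname{maxcut}(H)\le\tfrac12+O(\delta),\qquad
\mathbb E_{ij\in H}\,\nu(x_i=x_j)=O(\delta). \tag{3}
$$
Normalize the edge weights of $H$ to sum to one, and round them down to multiples of $\delta/n^2$. This changes both quantities by $O(\delta)$. We may thus take $H$ to be a multigraph with multiplicities $m_{ij}$, degrees $d_i$, and $m\le n^2/\delta$ edges.

**Regularization.** Let $B_i=\{i\}\times[nd_i]\subseteq W$. Form a simple graph $H'$ on $\bigcup_iB_i$ by joining each $a\in B_i$ and $b\in B_j$ independently with probability $m_{ij}/(d_id_j)\le1$.

Every vertex has expected degree $n$, and the expected number of edges between $B_i$ and $B_j$ is $n^2m_{ij}$. For a fixed cut, let $\varphi_i$ be the fraction of $B_i$ on one side. The expected number of cut edges is
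$$
n^2\sum_{i<j}m_{ij}\bigl(\varphi_i(1-\varphi_j)+\varphi_j(1-\varphi_i)\bigr)\le n^2m\operatorname{maxcut}(H).
$$
By the Chernoff bound, the number of cut edges exceeds its expectation by $\delta n^2m$ with probability at most $e^{-\delta^2n^2m/3}$. There are at most $2^{2nm}$ cuts. The degrees and the edge counts between blocks concentrate as well.

Hence, by (3), some $H'$ has all of the following properties, where $m'$ is its number of edges:

1. Every degree lies between $(1-\delta)n$ and $\Delta:=(1+\delta)n$.
2. $\operatorname{maxcut}(H')\le1/2+O(\delta)$.
3. $\beta:=\sum_{ab\in E(H')}\nu(x_a=x_b)=O(\delta)m'$.

Let $U=E(H')$, so that $G[U]$ is the line graph of $H'$. Its number of positive pairs is
$$
\sum_a\binom{\deg a}{2}=(1\pm O(\delta))\,nm'. \tag{4}
$$
Two nonadjacent vertices of a line graph have at most four common neighbors. Thus $\eta(G[U])\le4/n$.

### 7.2 The fractional and integral values

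**Lemma 7.2.** The relaxation and the cluster LP both have value at most $(1/2+O(\delta))\,nm'$ on $G[U]$.

*Proof.* If $x_a=1$ and $x_b=x_c=0$, then $ab$ and $ac$ are together in $\mathcal P_x$. Their separation probability under $\nu$ is therefore at most
$$\nu(x_a=0)+\nu(x_a=x_b)+\nu(x_a=x_c).$$
Also $\nu(x_a=0)+\nu(x_b=0)\le1+\nu(x_a=x_b)$ for every edge $ab$. Summing these bounds gives
$$
w_U(q)=\Lambda_U(\nu)\le\frac\Delta2\sum_a\deg(a)\,\nu(x_a=0)+2\Delta\beta
\le\frac\Delta2(m'+\beta)+2\Delta\beta .
$$
Property 3 proves the first claim. For the cluster LP, give weight $1/2$ to every star of $H'$. The value is exactly half of (4). ∎

**Lemma 7.3.** Every clustering of $G[U]$ costs at least $(2/3-O(\delta))\,nm'$.

*Proof.* Take an optimal clustering. By Lemma 4.1, each cluster with at least $16$ vertices is a clique, and hence a set of edges of $H'$ with a common endpoint. The smaller clusters contribute at most $7m'$ to $\sum_Sf(S)$.

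Let $t_a\le\deg(a)$ be the number of edges in large clusters centered at $a$, and put $\sigma_a=t_a/\Delta\in[0,1]$. The large clusters contribute at most $\frac12\sum_at_a^2$.

Each edge is counted at no more than one endpoint, so $\sum_at_a^2\le\sum_{ab}\max\{t_a,t_b\}$. Also $t_a^2\ge\Delta\deg(a)\sigma_a^2$. Writing $\frac12\sum t_a^2=\sum t_a^2-\frac12\sum t_a^2$, we obtain
$$
\frac12\sum_at_a^2\le\Delta m'\;\mathbb E_{ab}\Bigl[\max\{\sigma_a,\sigma_b\}-\frac{\sigma_a^2+\sigma_b^2}{2}\Bigr], \tag{5}
$$
where $ab$ is a uniform edge of $H'$.

For $\theta\in[0,1]$, let $A_\theta=\{a:\sigma_a>\theta\}$. Let $p_\theta$ be the probability that a uniform endpoint of a uniform edge lies in $A_\theta$. Let $e_\theta$ be the fraction of edges inside $A_\theta$.

Give the vertices independent random signs with means $\mathbf 1[a\in A_\theta]-p_\theta$. The expected fraction of cut edges is $\frac12\bigl(1-(e_\theta-p_\theta^2)\bigr)$. Property 2 therefore implies
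$$e_\theta\ge p_\theta^2-O(\delta).$$
The expectation in (5) equals
$$
\int_0^1\bigl(2p_\theta-e_\theta-2\theta p_\theta\bigr)\,d\theta .
$$
Since $2(1-\theta)p-p^2\le(1-\theta)^2$ for every $p$, this is at most
$$\int_0^1(1-\theta)^2d\theta+O(\delta)=\frac13+O(\delta).$$
Thus $\sum_Sf(S)\le(1/3+O(\delta))\,nm'$. Subtracting this from (4) proves the lemma. ∎

*Proof of Theorem 1.1.* Choose $\delta$ small in terms of $\varepsilon$, put $\gamma=\gamma_0/10$, and take $n\ge4/\varepsilon$ sufficiently large among the values in Theorem 7.1. The instance $G[U]$ has overlap at most $\varepsilon$. Lemmas 7.2 and 7.3 give the ratio $4/3-O(\delta)$ for both linear programs. ∎

## References

1. N. Ailon, M. Charikar, A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM*, 2008.
2. E. Angel, E. Bampis, A. Kononov, D. Paparas, E. Pountourakis, V. Zissimopoulos. Clustering on $k$-edge-colored graphs. *Discrete Appl. Math.*, 2016.
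3. A. Avidor, U. Zwick. Approximating MIN 2-SAT and MIN 3-SAT. *Theory Comput. Syst.*, 2005.
4. N. Bansal, A. Blum, S. Chawla. Correlation clustering. *Machine Learning*, 2004.
5. A. Bazzi, S. Fiorini, S. Pokutta, O. Svensson. No small linear program approximates vertex cover within a factor $2-\varepsilon$. FOCS 2015.
6. N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, L. Vogl. Understanding the cluster linear program for correlation clustering. STOC 2024.
7. Y. Cao, Y. Xu. Cluster deletion is as hard to approximate as vertex cover. arXiv:2608.04883, 2026.
8. M. Charikar, V. Guruswami, A. Wirth. Clustering with qualitative information. *J. Comput. Syst. Sci.*, 2005.
9. M. Charikar, K. Makarychev, Y. Makarychev. Integrality gaps for Sherali–Adams relaxations. STOC 2009.
10. S. Chawla, K. Makarychev, T. Schramm, G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. STOC 2015.
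11. V. Cohen-Addad, E. Lee, S. Li, A. Newman. Handling correlated rounding error via preclustering: a 1.73-approximation for correlation clustering. FOCS 2023.
12. V. Cohen-Addad, E. Lee, A. Newman. Correlation clustering with Sherali–Adams. FOCS 2022.
13. J. Fox, T. Roughgarden, C. Seshadhri, F. Wei, N. Wein. Finding cliques in social networks: a new distribution-free model. *SIAM J. Comput.*, 2020.
14. D. García-Soriano, A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.
15. M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM*, 1995.
16. J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM*, 2002.
17. P. Kothari, R. Meka, P. Raghavendra. Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. STOC 2017.
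18. N. Veldt. Optimal LP rounding and linear-time approximation algorithms for clustering edge-colored hypergraphs. ICML 2023.
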